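\documentclass[a4paper]{scrarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mass}{\mathsf{m}}
\DeclareMathOperator{\asym}{asym}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Generic non-degeneracy of localized Gibbs measures on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\Z^k$-valued gradient models on the regular tree with $d+1$ neighbors,
defined by an even transfer operator $Q$. Their homogeneous Markov Gibbs measures
correspond to the positive solutions of a nonlinear convolution equation.
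Abbondandolo and Majer conjectured that for generic $Q$ at least one of these
measures is non-degenerate. We first prove that for generic $Q$ all of them are
non-degenerate, so that there are only countably many. Next we show that,
generically, one real number determines such a measure up to shifts and reflections
of the spin space. The results hold for all $d\geq2$ and $k\geq1$, without a
low-temperature assumption, and also in spaces of rapidly decaying transfer operators.
\end{abstract}

\section{Introduction}

A gradient model on a graph assigns to a configuration $\sigma$ of heights in $\Z^k$
the formal weight
\[
\prod_{\{o,o'\}\text{ edge}}Q(\sigma_o-\sigma_{o'}),
\]
where the transfer operator $Q\geq0$ is an even function. On the regular tree of
degree $d+1\geq3$ such a model can have Gibbs measures which are localized in the
height direction. By Zachary's theory of boundary laws \cite{Z83}, those which are
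automorphism-invariant Markov chains correspond to the positive solutions
$u\in\ell^{(d+1)/d}(\Z^k)$ of
\begin{equation}\label{eq:u}
u=(Q*u)^d .
\end{equation}

At strong coupling, Henning and K\"ulske \cite{HK21} constructed solutions concentrated
at one height by a contraction argument based on Young's inequality. Solutions
concentrated on finite sets of heights were obtained in \cite{AHKM24}.
Abbondandolo and Majer \cite{AM26} went beyond this regime. For $k=1$ they proved
that solutions exist for every irreducible $Q\in\ell^{(d+1)/2}$. They also proved that
a single \textit{non-degenerate} solution, that is, one at which the linearization of
\eqref{eq:u} is invertible, can be superposed with its translates to give infinitely
many Gibbs measures which are distinct modulo shifts. In their introduction they
conjecture that a non-degenerate solution exists for a residual set of even
nonnegative $Q\in\ell^{(d+1)/2}(\Z)$.

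The usual transversality argument does not settle this. Equation \eqref{eq:u} describes
the critical points of $\langle Q*u,u\rangle$ on a sphere, and this quadratic form
depends on $u$ only through the modulus of its Fourier transform. To first order, a
change of $Q$ therefore has no effect on a degeneracy in the direction of the Fourier
phases. For a symmetric solution, every antisymmetric direction is of this kind.

\subsection{Results}

\textbf{Non-degeneracy of all localized measures.}
In Theorem~\ref{thm:main} we prove that for generic $Q$ \textit{every} solution is
non-degenerate. This implies the conjecture of \cite{AM26}, and the set of $Q$ having
at least one non-degenerate solution even contains an open dense set
(Corollary~\ref{cor:conj}). It also bounds the number of measures from above:
generically there are only countably many (Corollary~\ref{cor:count}).

\textbf{Identifiability by mass.}
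Theorem~\ref{thm:mass} states that, generically, two solutions with the same
$\ell^{(d+1)/d}$-norm differ by a shift or a reflection. In particular the measure of
least mass is unique up to these symmetries.

\textbf{Ideas of proof.}
We add to $Q$ a small copy $\varepsilon f$ of a test function, placed far from the
origin. A solution $u$ then acquires a distant satellite, which is approximately a
translate of $\varepsilon^d(f*u)^d$. The contraction estimate of \cite{HK21} controls
the error. The correlation between the satellite and the bulk of the solution is a
quadratic quantity, so it is accessible to transversality. Its leading term, however,
is a correlation of $u$ of order $d+1\geq3$. Such correlations carry the missing phases,
a fact which is well known in signal analysis \cite{YI92}. The phases are recovered up
to a linear term, and the discreteness of $\Z^k$ removes this last ambiguity. The
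remaining tools are the classical ones of genericity theory \cite{Sm65,Uh76}.

The paper is organized as follows. Section~\ref{sec:main} contains the main results and
Section~\ref{sec:probe} the perturbation statements on which they rest. Applications are
discussed in Section~\ref{sec:appl}, and all proofs are collected in
Section~\ref{sec:proofs}.

\section{Non-degeneracy of localized Gibbs measures}\label{sec:main}

\subsection{Definitions}

Fix integers $d\geq2$ and $k\geq1$. Let $S=\Z^k$, with the maximum norm $|\cdot|$, and put
\[
p=\frac{d+1}{d},\qquad q=d+1,\qquad r=\frac{d+1}{2}.
\]
Thus $p<2$, and $\ell^p=\ell^p(S)$ is the dual of $\ell^q$ under
$\langle f,g\rangle=\sum_jf(j)g(j)$. Powers and products of functions are pointwise,
and $\check f(j)=f(-j)$.

Let $\omega:S\to[1,\infty)$ be an even function such that, for every $\gamma>0$,
\begin{equation}\label{eq:omega}
\log\omega(j)\leq e^{\gamma|j|}\qquad\text{for all sufficiently large }|j|.
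\end{equation}
Examples are $\omega\equiv1$ and $\omega(j)=\exp(b|j|^s)$ with $b,s>0$. Let $\mathcal B$ be
the Banach space of even functions $Q:S\to\R$ with $\|\omega Q\|_r<\infty$, and let
$\cQ\subset\mathcal B$ be the closed cone of nonnegative functions. This cone is a complete
metric space in which the finitely supported functions are dense. A subset of $\cQ$ is
\textit{residual} if it contains a countable intersection of open dense sets.

We work with the $d$th root $x=u^{1/d}$ of the unknown in \eqref{eq:u}.

\begin{defn}
A \textbf{solution} for $Q\in\cQ$ is a nonzero, nonnegative $x\in\ell^q$ with
\begin{equation}\label{eq:x}
x=Q*x^d .
\end{equation}
Its \textbf{mass} is $\mass(x)=\sum_jx(j)^{d+1}$. It is \textbf{non-degenerate} if the operator
\[
L=L_{Q,x}:\ell^q\to\ell^q,\qquad Lw=w-d\,Q*(x^{d-1}w),
\]
is injective. It is \textbf{symmetric} if for some $c\in S$ it belongs to
\[
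Y_c=\{y\in\ell^q: y(c-j)=y(j)\text{ for all }j\in S\}.
\]
\end{defn}

We always write $u=x^d$. The adjoint of $L$ acts on $\ell^p$ by
\begin{equation}\label{eq:adj}
L^*g=g-d\,x^{d-1}(Q*g).
\end{equation}
The maps $w\mapsto d\,x^{d-1}w$ and $v\mapsto Q*v$ are mutually inverse bijections between
$\ker L$ and $\ker L^*$. In \cite{AM26} non-degeneracy is defined by $\ker L^*=\{0\}$, so the
two definitions agree. The \textit{weight} used there is the mass multiplied by a constant
depending only on $Q$ and $d$.

\subsection{Background on Gibbs measures and boundary laws}

Let $\mathcal G(Q)$ be the set of Gibbs measures for $Q$ on the tree of degree $d+1$ which are
tree-indexed Markov chains and are invariant under all tree automorphisms. We use the
following consequence of \cite[Theorem 3.2]{Z83}; see also \cite[Section 2]{HK21} and
\cite[Proposition 1.2]{AM26}.

If $Q\in\cQ$ is strictly positive, then $\mathcal G(Q)$ is in bijection with the set of solutions.
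The measure belonging to $x$ has single-site marginal and transition matrix
\[
\pi(j)=\frac{x(j)^{d+1}}{\mass(x)},\qquad P(j,j')=\frac{Q(j-j')\,x(j')^d}{x(j)} .
\]
For $k=1$ the same holds whenever $Q$ is \textit{irreducible}, meaning that its support generates
the group $S$. We transfer the notions of mass and non-degeneracy to $\mathcal G(Q)$ through
this bijection.

For $k=1$ the next lemma is contained in the variational argument of \cite{AM26}. We include a
proof for all $k$.

\begin{lemma}\label{lem:exist}
Let $0\neq Q\in\cQ$ and $\Lambda=\sup\{\langle Q*g,g\rangle: g\geq0,\ \|g\|_p=1\}$. This supremum
is attained. The least mass of a solution is $\Lambda^{-(d+1)/(d-1)}$, and the solutions of least
mass are exactly the functions $\Lambda^{-1/(d-1)}g^{1/d}$ with $g$ a maximizer.
\end{lemma}

\subsection{The main results}

\begin{thm}\label{thm:main}
There is a residual set of $Q\in\cQ$ for which every solution is non-degenerate.
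\end{thm}

\begin{thm}\label{thm:mass}
There is a residual set of $Q\in\cQ$ with the following property. If $x$ and $x'$ are solutions
with $\mass(x)=\mass(x')$, then $x'$ is a translate of $x$ or of $\check x$.
\end{thm}

\begin{cor}\label{cor:conj}
The irreducible $Q\in\cQ$ which have a non-degenerate solution form an open and dense subset of $\cQ$.
\end{cor}

For $k=1$ and $\omega\equiv1$, Corollary~\ref{cor:conj} proves the conjecture of Abbondandolo and Majer.

\subsection{Setup for the contraction estimates}

As in \cite{HK21}, the basic estimates come from the inequalities of Young and H\"older:
\begin{align}
\|Q*g\|_q&\leq\|Q\|_r\|g\|_p,\label{eq:young}\\
\|x^d-y^d\|_p&\leq d\max(\|x\|_q,\|y\|_q)^{d-1}\|x-y\|_q .\label{eq:holder}
\end{align}
They show that $(Q,x)\mapsto x-Q*x^d$ is a smooth map $\mathcal B\times\ell^q\to\ell^q$, with
$x$-derivative $L_{Q,x}$. Truncating $x$ shows that $\mathrm{id}-L_{Q,x}$ is a norm limit of
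operators of finite rank. Hence $L_{Q,x}$ is Fredholm of index zero, and non-degeneracy is
equivalent to invertibility. It is an open condition on $(Q,x)$. If $x\in Y_c$, then $L$ commutes
with the reflection $j\mapsto c-j$, and the same statements hold for its restriction to $Y_c$.

For integers $m,n\geq1$ define $\eta_m>0$ by $dm\eta_m^{d-1}=\frac12$. If $\|Q\|_r\leq m$, put
\[
Z_{m,n}(Q)=\bigl\{x\text{ a solution for }Q:\ \|x\|_q\leq n,\ \|x\mathbf 1_{\{|j|>n\}}\|_q\leq\eta_m\bigr\},
\]
and otherwise put $Z_{m,n}(Q)=\emptyset$. Every solution belongs to $Z_{m,n}(Q)$ if $m\geq\|Q\|_r$
and $n$ is large enough.

\begin{lemma}\label{lem:compact}
Suppose that $Q_N\to Q$ in $\cQ$ and $x_N\in Z_{m,n}(Q_N)$.
\begin{enumerate}
\item A subsequence of $(x_N)$ converges in $\ell^q$ to an element $x$ of $Z_{m,n}(Q)$.
\item If moreover $w_N\in\ker L_{Q_N,x_N}$ are unit vectors, then along a further subsequence they
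converge to a unit vector in $\ker L_{Q,x}$.
\end{enumerate}
\end{lemma}

In particular $Z_{m,n}(Q)$ is compact, and each of its neighborhoods contains $Z_{m,n}(Q')$ for all
$Q'$ close to $Q$. The same is true after intersection with a fixed closed subset of $\ell^q$.

\section{Detecting deformations by distant perturbations}\label{sec:probe}

\subsection{Jets of solutions}

For $l\in\{0,1,2\}$ let $\A_l=\R[\tau]/(\tau^{l+1})$, normed by the sum of the absolute values of
the coefficients. We call an element of $\A_l$ \textit{constant} if it lies in $\R$. The norm is
submultiplicative, so \eqref{eq:young} and \eqref{eq:holder} remain true for $\A_l$-valued
functions $g,x,y$. We extend $\langle\cdot,\cdot\rangle$ bilinearly.

\begin{defn}
An \textbf{$l$-jet} for $Q$ is a function $X\in\ell^q(S;\A_l)$ with $X=Q*X^d$ whose constant term is
a solution. We write
\[
X=x+\tau w+\tau^2z,\qquad U=X^d=u+\tau v+\tau^2s,
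\]
omitting terms of order higher than $l$. The jet is \textbf{invisible} if $\langle P*U,U\rangle$ is
constant for every finitely supported $P\in\cQ$.
\end{defn}

Thus a $0$-jet is a solution, and $x+\tau w$ is a $1$-jet exactly when $x$ is a solution and
$w\in\ker L$. In that case $v=d\,x^{d-1}w$ and $w=Q*v$. A $1$-jet is invisible if and only if
$\langle P*u,v\rangle=0$ for all finitely supported $P\in\cQ$.

\begin{lemma}\label{lem:decay}
Let $E$ be a subgroup of $S$ and $R\geq1$. Suppose that $Q$ is supported within distance $R$ of $E$
and that $\|Q\|_r\leq m$. For a jet $X$ for $Q$ put
$t(\rho)=\|X\mathbf 1_{\{\dist(\cdot,E)>\rho\}}\|_q$, and let $\kappa=m^{1/(d-1)}$.
If $\kappa t(\rho_0)\leq\frac12$, then
\[
\kappa\,t(\rho_0+hR)\leq2^{-d^h}\qquad\text{for all integers }h\geq0.
\]
\end{lemma}

Taking $E=\{0\}$, we see that every jet for a finitely supported $Q$ decays faster than exponentially.

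\subsection{Higher correlations}

For a finitely supported $f:S\to[0,\infty)$ define
\[
\Psi_f(U)=\sum_j(f*U)(j)^{d+1}+\sum_j(\check f*U)(j)^{d+1}.
\]
By \eqref{eq:young} this is a continuous function of $U\in\ell^p(S;\A_l)$. The first proposition
expresses it as a limit of quadratic quantities for nearby transfer operators.

\begin{pro}\label{pro:probe}
Let $Q_0\in\cQ$ and $f_1,\dots,f_M\geq0$ be finitely supported. There are numbers $\varepsilon_N>0$
and finitely supported $P_{N,1},\dots,P_{N,M}\in\cQ$ such that
\[
Q_N:=Q_0+\varepsilon_N\sum_{h=1}^MP_{N,h}\longrightarrow Q_0\qquad\text{in }\cQ,
\]
with the following property. If, along a subsequence, $X_N$ is an $l$-jet for $Q_N$ and $X_N\to X$
in $\ell^q(S;\A_l)$, then along that subsequence
\begin{equation}\label{eq:probe}
\varepsilon_N^{-d}\,\langle P_{N,h}*U_N,U_N\rangle\longrightarrow2\Psi_{f_h}(U),\qquad h=1,\dots,M,
\end{equation}
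where $U_N=X_N^d$ and $U=X^d$. In particular, if the $X_N$ are invisible, then all
$\Psi_{f_h}(U)$ are constant.
\end{pro}

The second proposition says that the functionals $\Psi_f$ lose no information other than the symmetries.

\begin{pro}\label{pro:phase}
Let $Q_0\in\cQ$ be finitely supported. Below, $f$ ranges over all finitely supported nonnegative functions.
\begin{enumerate}
\item If $X$ is a $1$-jet for $Q_0$, $x$ is not symmetric, and all $\Psi_f(U)$ are constant, then $w=0$.
\item If $X$ is a $2$-jet for $Q_0$, $x$ is symmetric, and all $\Psi_f(U)$ are constant, then $w=0$.
\item If $x,x'$ are solutions for $Q_0$ and $\Psi_f(x^d)=\Psi_f(x'^d)$ for all $f$, then $x'$ is a
translate of $x$ or of $\check x$.
\end{enumerate}
\end{pro}

\subsection{Transversality and branches}

Let $Y$ be either $\ell^q$ or one of the spaces $Y_c$. The last two lemmas are versions of standard
arguments, adapted to the cone $\cQ$.

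\begin{lemma}\label{lem:sard}
Let $Q_*\in\cQ$ and let $K\subset Y$ be a compact set of solutions for $Q_*$. Assume that there is no
invisible $1$-jet $x+\tau w$ for $Q_*$ with $x\in K$ and $0\neq w\in Y$. Then there is a neighborhood
$O$ of $K$ in $Y$, and there are $Q\in\cQ$ arbitrarily close to $Q_*$, such that $L_{Q,x}$ is invertible
on $Y$ for every solution $x\in O$ for $Q$.
\end{lemma}

\begin{lemma}\label{lem:branch}
Suppose that $L_{Q_*,x}$ is invertible on $Y$ for every $x\in Z_{m,n}(Q_*)\cap Y$. Then there are a
neighborhood $V$ of $Q_*$ in $\mathcal B$ and finitely many smooth maps $x_h:V\to Y$ with the following
properties. Each $x_h(Q)$ satisfies \eqref{eq:x}, the operator $L_{Q,x_h(Q)}$ is invertible on $Y$, and
for $Q\in V\cap\cQ$ every element of $Z_{m,n}(Q)\cap Y$ is one of the $x_h(Q)$.
\end{lemma}

\section{Applications}\label{sec:appl}

\subsection{Counting and identifying Gibbs measures}

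\begin{cor}\label{cor:count}
There is a residual set of strictly positive $Q\in\cQ$ for which the following holds.
\begin{enumerate}
\item The set $\mathcal G(Q)$ is nonempty and countable, and all its elements are non-degenerate.
\item Two elements of $\mathcal G(Q)$ have the same mass if and only if they are related by a map
$\sigma\mapsto c\pm\sigma$ with $c\in S$.
\item Up to translations and reflection, $\langle Q*g,g\rangle$ has exactly one nonnegative maximizer on
the unit sphere of $\ell^p$. It gives the Gibbs measure of least mass.
\end{enumerate}
\end{cor}

\begin{rk}
For $k=1$ and irreducible $Q$, Theorem~B of \cite{AM26} implies that $\mathcal G(Q)$ is infinite modulo
shifts as soon as it has one non-degenerate element. Together with Corollary~\ref{cor:count}, this shows
that for generic $Q$ the quotient $\mathcal G(Q)/\Z$ is countably infinite.
\end{rk}

\subsection{Examples: SOS model and discrete Gaussian model}

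Let $k=1$ and $Q(j)=\exp(-\beta|j|^s)$, where $s=1$ gives the SOS model and $s=2$ the discrete Gaussian
model. For any $0<b<\beta$ we may choose $\omega(j)=\exp(b|j|^s)$. Hence, at every temperature and for
every $\delta>0$, there is a transfer operator $Q'$ with
\[
|Q'(j)-Q(j)|\leq\delta\exp(-b|j|^s)\qquad\text{for all }j
\]
which has all the properties in Corollary~\ref{cor:count}. So heavy tails are not needed to achieve
non-degeneracy. Our results do not decide non-degeneracy for a prescribed $Q$, nor within a family of
transfer operators of fixed finite range.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We have $0<\Lambda\leq\|Q\|_r$, and $|\langle Q*g,g\rangle|\leq\Lambda\|g\|_p^2$ for all $g\in\ell^p$.
Let $(g_N)$ be a maximizing sequence. For finitely supported $Q'$,
\[
\langle Q*g_N,g_N\rangle\leq\|Q'\|_1\|g_N\|_2^2+\|Q-Q'\|_r\leq\|Q'\|_1\|g_N\|_\infty^{2-p}+\|Q-Q'\|_r .
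\]
Choosing $\|Q-Q'\|_r<\Lambda/2$ shows that $\liminf\|g_N\|_\infty>0$. After translating and passing to a
subsequence, $g_N$ converges pointwise, hence weakly, to some $g\geq0$ with $a:=\|g\|_p^p\in(0,1]$. The
Brezis--Lieb lemma \cite{BL83} gives $\|g_N-g\|_p^p\to1-a$, and weak convergence gives
$\langle Q*g,g_N-g\rangle\to0$. Therefore $\Lambda\leq\Lambda\bigl(a^{2/p}+(1-a)^{2/p}\bigr)$. As $p<2$,
this forces $a=1$, so $g_N\to g$ in norm and $g$ is a maximizer.

Every maximizer satisfies the Lagrange equation $Q*g=\Lambda g^{1/d}$. Thus
$\Lambda^{-1/(d-1)}g^{1/d}$ is a solution of mass $\Lambda^{-(d+1)/(d-1)}$. Conversely, any solution obeys
\[
\mass(x)=\langle Q*u,u\rangle\leq\Lambda\|u\|_p^2=\Lambda\,\mass(x)^{2d/(d+1)},
\]
with equality exactly when $u/\|u\|_p$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Write $x_N=b_N+t_N$, where $b_N$ is the restriction of $x_N$ to $\{|j|\leq n\}$. Then
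$x_N^d=b_N^d+t_N^d$. Along a subsequence $b_N$ converges. By \eqref{eq:young}, \eqref{eq:holder} and the
choice of $\eta_m$,
\[
\|t_N-t_{N'}\|_q\leq n^d\|Q_N-Q_{N'}\|_r+m\|b_N^d-b_{N'}^d\|_p+\tfrac12\|t_N-t_{N'}\|_q .
\]
So $(x_N)$ is Cauchy along this subsequence. Its limit satisfies \eqref{eq:x} and the closed conditions
defining $Z_{m,n}(Q)$. It is nonzero, because $\|x_N\|_q\leq m\|x_N\|_q^d$ bounds $\|x_N\|_q$ away from zero.

For the second statement, note that $w_N=(\mathrm{id}-L_{Q,x})w_N+o(1)$ and that $\mathrm{id}-L_{Q,x}$ is compact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
If $\dist(j,E)>\rho+R$ and $Q(j-j')\neq0$, then $\dist(j',E)>\rho$. The equation $X=Q*X^d$ and
\eqref{eq:young} therefore give $t(\rho+R)\leq m\,t(\rho)^d$, which is the same as
$\kappa t(\rho+R)\leq(\kappa t(\rho))^d$. Iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:probe}]
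Choose $R\geq1$ such that $Q_0$ and all $f_h$ are supported in $\{|j|\leq R\}$. Let $e_1$ be the first
unit vector of $S$ and put
\[
P_{N,h}(j)=f_h(j-hNe_1)+f_h(-j-hNe_1),\qquad
\varepsilon_N=\Bigl(N\max_{|j|\leq(M+1)N}\omega(j)\Bigr)^{-1}.
\]
Then $P_{N,h}\in\cQ$, the norms $\|P_{N,h}\|_r$ are bounded, and $\|\omega(Q_N-Q_0)\|_r=O(1/N)$. By
\eqref{eq:omega}, for every $\gamma>0$ we have
\begin{equation}\label{eq:eps}
\varepsilon_N\geq\exp(-e^{\gamma N})\qquad\text{for large }N .
\end{equation}

Let $X_N\to X$ be as in the statement, and take $N>4R$. Split $X_N=X_N'+X_N''$ and $U_N=U_N'+U_N''$,
where one prime denotes restriction to $\Delta=\{|j|\leq N/4\}$ and two primes denote restriction to its
complement. Convergence in norm implies $U_N'\to U$ in $\ell^p$ and $\|X_N''\|_q\to0$.

We first show that little leaks out of $\Delta$ through $Q_0$. The function $Q_N$ is supported within
distance $R$ of the subgroup $E=\Z Ne_1$. Since $(X_N)$ converges and $0\in E$, the hypothesis of
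Lemma~\ref{lem:decay} holds with $m$ and $\rho_0$ independent of $N$. The points of the shell
$\{N/4-R<|j|\leq N/4\}$ are at distance more than $N/4-R$ from $E$. Hence, for some $\gamma_0>0$ and all
large $N$, the $\ell^q$-norm of $X_N$ on the shell is at most $\exp(-e^{\gamma_0N})$. Outside $\Delta$,
the function $Q_0*U_N'$ depends only on the values in this shell. By \eqref{eq:eps} with $\gamma=\gamma_0/2$,
\begin{equation}\label{eq:leak}
\|\mathbf 1_{\Delta^c}(Q_0*U_N')\|_q=O(\varepsilon_N^2).
\end{equation}

Next we identify the satellites. Put $G_{N,h}=P_{N,h}*U_N'$ and $G_N=\sum_hG_{N,h}$, so that
\[
G_{N,h}(j)=(f_h*U_N')(j-hNe_1)+(\check f_h*U_N')(j+hNe_1).
\]
These $2M$ terms are supported in boxes of radius less than $N/2$ around the points $\pm hNe_1$. The boxes
are disjoint from each other and from $\Delta$. Consequently
\begin{equation}\label{eq:disjoint}
\langle G_{N,h},U_N'\rangle=0,\qquad\langle G_{N,h},G_N^d\rangle=\Psi_{f_h}(U_N').
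\end{equation}
Outside $\Delta$ the equation for $X_N$ reads
\[
X_N''=\varepsilon_NG_N+\mathbf 1_{\Delta^c}(Q_0*U_N')+\mathbf 1_{\Delta^c}(Q_N*U_N'').
\]
The last term has norm at most $m\|X_N''\|_q^d$, which is at most $\frac12\|X_N''\|_q$ for large $N$.
Since $\|G_N\|_q$ is bounded, \eqref{eq:leak} gives $\|X_N''\|_q=O(\varepsilon_N)$. Inserting this bound
once more and using $d\geq2$, we get $X_N''=\varepsilon_NG_N+O(\varepsilon_N^2)$ in $\ell^q$. By \eqref{eq:holder},
\[
U_N''=\varepsilon_N^dG_N^d+O(\varepsilon_N^{d+1})\qquad\text{in }\ell^p .
\]
Finally, $P_{N,h}$ is even, so \eqref{eq:disjoint} yields
\begin{align*}
\langle P_{N,h}*U_N,U_N\rangle
&=\langle G_{N,h},U_N'\rangle+2\langle G_{N,h},U_N''\rangle+\langle P_{N,h}*U_N'',U_N''\rangle\\
&=2\varepsilon_N^d\,\Psi_{f_h}(U_N')+O(\varepsilon_N^{d+1}).
\end{align*}
As $U_N'\to U$, this proves \eqref{eq:probe}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:phase}]
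By Lemma~\ref{lem:decay}, the Fourier transform $\hat U(\xi)=\sum_jU(j)e^{-\ii\xi\cdot j}$ is real-analytic
on $\R^k$, and all sums below converge absolutely. Put
\[
C(a_0,\dots,a_d)=\sum_j\prod_{h=0}^dU(j-a_h).
\]
This is symmetric in its arguments, and
\[
\Psi_f(U)=\sum_{a\in S^{d+1}}f(a_0)\cdots f(a_d)\,\bigl(C(a)+C(-a)\bigr).
\]
A polynomial is determined by its values on the positive orthant. So $C(a)+C(-a)$ is constant in the first
two statements, and it is the same for $x$ and $x'$ in the third. Set $a_0=0$, multiply by
$\frac12e^{\ii(\xi\cdot a_1+\eta\cdot a_2)}$ and sum over $a_1,\dots,a_d$. The same conclusions follow for
\[
T(\xi,\eta)=\operatorname{Re}\bigl[\hat U(0)^{d-2}\,\hat U(\xi)\,\hat U(\eta)\,\hat U(-\xi-\eta)\bigr],
\]
where the real part is taken coefficientwise in $\tau$.

Since $\hat u(0)>0$, near the origin we can write $\hat U=\exp(\alpha+\ii\phi)$ with real-analytic
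$\A_l$-valued functions $\alpha$ and $\phi$, where $\alpha$ is even and $\phi$ is odd. With
$\partial\phi(\xi,\eta)=\phi(\xi)+\phi(\eta)-\phi(\xi+\eta)$ we have
\[
T(\xi,\eta)=\exp\bigl((d-2)\alpha(0)+\alpha(\xi)+\alpha(\eta)+\alpha(\xi+\eta)\bigr)\cos\partial\phi(\xi,\eta).
\]
The values $T(0,0)$ and $T(\xi,0)$ determine $\alpha(0)$ and then $\alpha(\xi)$. Therefore $\alpha$ and
$\cos\partial\phi$ take constant values in the first two statements, and they are the same for $x$ and $x'$
in the third.

We shall use two elementary facts.
\begin{itemize}
\item[(F1)] If $\psi$ is analytic and $\partial\psi\equiv0$ near the origin, then $\psi$ is linear there.
This follows by differentiating in $\eta$ at $\eta=0$.
\item[(F2)] Suppose that $g\neq0$ and $g'$ decay exponentially and that
$\hat g'(\xi)=e^{-\ii c\cdot\xi}\hat g(\xi)$ near the origin, for some $c\in\R^k$. By analyticity this holds
on $\R^k$. Periodicity of $\hat g$ and $\hat g'$ forces $c\in\Z^k$, and so $g'=g(\cdot-c)$.
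\end{itemize}
Write $\phi=\phi_0+\tau\phi_1+\tau^2\phi_2$. Applying (F1), and (F2) with $g=\check u$ and $g'=u$, we see that
$\partial\phi_0\equiv0$ implies that $x$ is symmetric. Conversely, if $x\in Y_c$, then
$\phi_0(\xi)=-c\cdot\xi/2$ and $\partial\phi_0\equiv0$.

In the first statement, the coefficient of $\tau$ in $\cos\partial\phi$ is
$-\sin(\partial\phi_0)\,\partial\phi_1$. The first factor is analytic and not identically zero, so
$\partial\phi_1\equiv0$. In the second statement $\partial\phi_0\equiv0$, and the coefficient of $\tau^2$ is
$-\frac12(\partial\phi_1)^2$. Again $\partial\phi_1\equiv0$.

In both cases (F1) gives $\phi_1(\xi)=b\cdot\xi$ for some $b\in\R^k$. Since $\alpha$ has no $\tau$-term,
\[
\hat v(\xi)=\ii\,(b\cdot\xi)\,\hat u(\xi)
\]
near the origin, and hence on all of $\R^k$. Evaluating at $\xi\in2\pi\Z^k$ and using periodicity gives $b=0$.
Thus $v=0$ and $w=Q_0*v=0$.

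In the third statement let $\phi$ and $\phi'$ be the phases belonging to $x$ and $x'$. Equality of the cosines
gives $(\partial\phi'-\partial\phi)(\partial\phi'+\partial\phi)=0$ near the origin. By analyticity one factor
vanishes identically. Replacing $x$ by $\check x$ changes the sign of $\phi$, so we may assume it is the first.
Then $\phi'-\phi$ is linear by (F1), and (F2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sard}]
Let $x\in K$. Every continuous functional on $Y$ is represented by some $v\in\ell^p$. If $Y=Y_c$, we can take
$v$ invariant under $j\mapsto c-j$. Suppose that the functional is nonzero and annihilates $LY$. Then $L^*v=0$;
in the case $Y=Y_c$ we use here that $L^*v$ is invariant as well. Hence $w=Q_**v$ is a nonzero element of
$Y\cap\ker L$, and $v=d\,x^{d-1}w$. By hypothesis $\langle P*u,v\rangle\neq0$ for some finitely supported
$P\in\cQ$. As $LY$ is closed and has finite codimension in $Y$, it follows that $LY$ and finitely many of the
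vectors $P*u$ span $Y$.

Surjectivity of a bounded operator is an open condition, and $K$ is compact. So there are finitely supported
$P_1,\dots,P_M\in\cQ$, a number $\delta>0$ and an open neighborhood $O$ of $K$ in $Y$ such that the map
\[
F(\theta,x)=x-\Bigl(Q_*+\sum_{h=1}^M\theta_hP_h\Bigr)*x^d,\qquad F:(-\delta,\delta)^M\times O\to Y,
\]
has surjective derivative everywhere. This derivative is Fredholm of index $M$. Thus $F^{-1}(0)$ is a second
countable smooth manifold of dimension $M$, with tangent spaces $\ker DF$.

By Sard's theorem, the projection of $F^{-1}(0)$ to $\R^M$ has regular values $\theta\in(0,\delta)^M$ arbitrarily
close to zero. At a point above such a value, $\ker DF$ projects bijectively onto $\R^M$, so it contains no
nonzero vector $(0,w)$. This means that $L$ is injective, and therefore invertible, on $Y$. Take
$Q=Q_*+\sum_h\theta_hP_h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
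By the implicit function theorem in $Y$, each point of $Z_{m,n}(Q_*)\cap Y$ has a neighborhood in which
\eqref{eq:x} has exactly one root for all $Q$ close to $Q_*$, and this root depends smoothly on $Q$. By
Lemma~\ref{lem:compact}, finitely many of these neighborhoods cover $Z_{m,n}(Q)\cap Y$ for all $Q\in\cQ$ close
to $Q_*$. Invertibility persists after shrinking $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\asym(x)=\inf_{c\in S}\|x-x(c-\cdot)\|_q$. This is a continuous function of $x$. It is positive when $x$ is
not symmetric, because $\|x-x(c-\cdot)\|_q\to2^{1/q}\|x\|_q$ as $|c|\to\infty$. Fix $m,n\geq1$ and $c\in S$,
write $Z=Z_{m,n}$, and define
\begin{align*}
\mathcal E_1&=\{Q\in\cQ:\text{ some }x\in Z(Q)\text{ with }\asym(x)\geq1/n\text{ is degenerate}\},\\
\mathcal E_2&=\{Q\in\cQ:\text{ for some }x\in Z(Q)\cap Y_c,\ L\text{ is not invertible on }Y_c\},\\
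\mathcal E_3&=\{Q\in\cQ:\text{ some }x\in Z(Q)\cap Y_c\text{ is degenerate}\}.
\end{align*}
These sets are closed by Lemma~\ref{lem:compact}. Every $Q$ with a degenerate solution belongs to
$\mathcal E_1\cup\mathcal E_3$ for some $m,n,c$. It therefore suffices to show that the three sets have empty
interior in $\cQ$. Throughout, $W$ denotes a nonempty open subset of $\cQ$.

\smallskip
\textit{Step 1: the set $\mathcal E_1$.}
Choose a finitely supported $Q_0\in W$. We may assume $Q_0\in\mathcal E_1$. Let
$K(Q)=\{x\in Z(Q):\asym(x)\geq1/n\}$, and let $J$ be the set of $1$-jets $x+\tau w$ for $Q_0$ with
$x\in K(Q_0)$ and $\|w\|_q=1$. This set is compact by Lemma~\ref{lem:compact}. By
Proposition~\ref{pro:phase}(1), for each element of $J$ some $\Psi_f(U)$ is not constant. This is an open
condition on the jet, so finitely many functions $f_1,\dots,f_M$ suffice for all of $J$.

Let $Q_N$ be given by Proposition~\ref{pro:probe}. We claim that for large $N$ there is no invisible $1$-jet for
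$Q_N$ with $x\in K(Q_N)$ and $w\neq0$. Otherwise we normalize $\|w\|_q=1$, which preserves invisibility, and use
Lemma~\ref{lem:compact} to extract a limit in $J$. By Proposition~\ref{pro:probe}, all $\Psi_{f_h}(U)$ are
constant for this limit. This contradicts the choice of the $f_h$.

Fix such an $N$ with $Q_N\in W$, and apply Lemma~\ref{lem:sard} with $Y=\ell^q$, $Q_*=Q_N$ and $K=K(Q_N)$. If the
resulting $Q$ is close enough to $Q_N$, then $Q\in W$ and $K(Q)\subset O$. Hence $Q\in W\setminus\mathcal E_1$.

\smallskip
\textit{Step 2: the set $\mathcal E_2$.}
Choose a finitely supported $Q_0\in W$, and let $x+\tau w$ be an invisible $1$-jet for $Q_0$ with $x,w\in Y_c$.
Testing with $P=\mathbf 1_{\{a\}}+\mathbf 1_{\{-a\}}$ for all $a\in S$ gives
$\operatorname{Re}(\hat u\,\overline{\hat v})=0$. By symmetry, $e^{\ii c\cdot\xi/2}\hat u$ and
$e^{\ii c\cdot\xi/2}\hat v$ are both real, so $\hat u\,\overline{\hat v}=0$. Now $\hat u\neq0$ near the origin and
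$\hat v$ is analytic. Thus $v=0$ and $w=0$. We can therefore apply Lemma~\ref{lem:sard} with $Y=Y_c$, $Q_*=Q_0$ and
$K=Z(Q_0)\cap Y_c$. As in Step 1, it produces an element of $W\setminus\mathcal E_2$.

\smallskip
\textit{Step 3: the set $\mathcal E_3$.}
Suppose that $W\subset\mathcal E_3$. By Step 2 there is a point $Q_*\in W\setminus\mathcal E_2$. Apply
Lemma~\ref{lem:branch} at $Q_*$ with $Y=Y_c$. Then $W\cap V$ is covered by the finitely many relatively closed sets
\[
\{Q:\ x_h(Q)\in Z(Q)\text{ and }x_h(Q)\text{ is degenerate}\},
\]
and one of them has nonempty interior. After shrinking $W$, we obtain a smooth branch $x(Q)\in Y_c$ of degenerate
solutions on $W$, along which $L$ is invertible on $Y_c$.

We can also arrange that the kernels vary continuously. Given $L$, let $\Pi$ be a bounded projection onto
$\ker L$. Since $L$ has closed range, $\|y-\Pi y\|_q\leq C\|Ly\|_q$ for all $y\in\ell^q$. For $w'$ in the kernel of
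another operator $L'$ this gives
\[
\|w'-\Pi w'\|_q\leq C\|L-L'\|\,\|w'\|_q .
\]
Hence $\Pi$ is injective on $\ker L'$ when $L'$ is close to $L$. We shrink $W$ around a point where $\dim\ker L$ is
minimal, so that this dimension is the same throughout $W$. The last inequality then shows:
\begin{equation}\label{eq:kernels}
\begin{gathered}
\text{if }Q'\to Q\text{ in }W\text{ and }w\in\ker L_{Q,x(Q)},\\
\text{then there are }w'\in\ker L_{Q',x(Q')}\text{ with }w'\to w .
\end{gathered}
\end{equation}

Let $Q\in W$, $x=x(Q)$ and $w\in\ker L$. The operator $L$ commutes with the reflection and is invertible on $Y_c$,
so $w(c-\cdot)=-w$. Thus $x^{d-2}w^2$ is invariant under the reflection, and there is a unique $z\in Y_c$ with
\[
Lz=\tbinom d2\,Q*(x^{d-2}w^2).
\]
Then $X=x+\tau w+\tau^2z$ is a $2$-jet, with
\[
v=d\,x^{d-1}w,\qquad s=d\,x^{d-1}z+\tbinom d2x^{d-2}w^2,\qquad Q*v=w,\qquad Q*s=z .
\]

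We claim that $X$ is invisible. Let $P\in\cQ$ be finitely supported. For small $t\geq0$ we have $Q+tP\in W$. Let
$L_t$ be the operator belonging to $x(Q+tP)$, and let a dot denote the derivative at $t=0$. Differentiating
\eqref{eq:x} gives $L\dot x=P*u$. By \eqref{eq:adj} we have $L^*v=0$ and $L^*s=\binom d2x^{d-2}w^2$. Therefore
\begin{equation}\label{eq:first}
\langle P*u,v\rangle=0,\qquad2\langle P*u,s\rangle=d(d-1)\langle\dot x,x^{d-2}w^2\rangle .
\end{equation}
By \eqref{eq:kernels} there are $w_t\in\ker L_t$ with $w_t\to w$ as $t\downarrow0$. Since $L^*v=0$, we have
$\langle(L_t-L)w_t,v\rangle=0$. Dividing by $t$ and letting $t\downarrow0$ yields
\begin{equation}\label{eq:second}
0=-\langle\dot Lw,v\rangle=\langle P*v,v\rangle+d(d-1)\langle\dot x,x^{d-2}w^2\rangle .
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, both $\tau$-terms vanish in
\[
\langle P*U,U\rangle=\langle P*u,u\rangle+2\tau\langle P*u,v\rangle
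+\tau^2\bigl(\langle P*v,v\rangle+2\langle P*u,s\rangle\bigr).
\]
This proves the claim.

Now choose a finitely supported $Q_0\in W$ and a nonzero $w\in\ker L_{Q_0,x(Q_0)}$, and let $X$ be the associated
$2$-jet. By Proposition~\ref{pro:phase}(2), some $\Psi_f(U)$ is not constant. Let $Q_N\to Q_0$ be given by
Proposition~\ref{pro:probe} for this $f$. For large $N$ we have $Q_N\in W$, and \eqref{eq:kernels} provides kernel
vectors $w_N\to w$. The associated $2$-jets $X_N$ converge to $X$, because the inverse of $L$ on $Y_c$ depends
continuously on $Q$. They are invisible by the claim. Proposition~\ref{pro:probe} now says that $\Psi_f(U)$ is
constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $D(x,x')$ be the $\ell^q$-distance from $x'$ to the set of all translates of $x$ and $\check x$. This function
is continuous. For solutions it vanishes only if $x'$ is such a translate, since distant translates converge weakly
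to zero. Fix $m,n$, and let $\mathcal E_4$ be the set of $Q$ for which there are $x,x'\in Z_{m,n}(Q)$ with
\begin{equation}\label{eq:pair}
\mass(x)=\mass(x')\qquad\text{and}\qquad D(x,x')\geq1/n .
\end{equation}
By Lemma~\ref{lem:compact} this set is closed. It suffices to show that it has empty interior.

Suppose that $\mathcal E_4$ contains a nonempty open set $W$. By Theorem~\ref{thm:main} and Baire's theorem, some
$Q_*\in W$ has only non-degenerate solutions. Apply Lemma~\ref{lem:branch} with $Y=\ell^q$. There are finitely many
pairs of branches. As in Step 3 above, we can shrink $W$ so that one pair $x(Q),x'(Q)$ consists of solutions and
satisfies \eqref{eq:pair} throughout $W$.

Differentiate in the direction of a finitely supported $P\in\cQ$. We have $L\dot x=P*u$, and \eqref{eq:adj} gives
$L^*u=(1-d)u$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mass\bigl(x(Q+tP)\bigr)=(d+1)\langle\dot x,u\rangle
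=-\frac{d+1}{d-1}\,\langle P*u,u\rangle .
\]
The same holds for $u'=x'^d$. So $\langle P*u,u\rangle=\langle P*u',u'\rangle$ for all $Q\in W$ and all such $P$.

Take a finitely supported $Q_0\in W$ and any finitely supported $f\geq0$. Apply Proposition~\ref{pro:probe} with
$l=0$ to the sequences $x(Q_N)$ and $x'(Q_N)$. It gives $\Psi_f(u)=\Psi_f(u')$ at $Q_0$. By
Proposition~\ref{pro:phase}(3) we have $D(x(Q_0),x'(Q_0))=0$, contradicting \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
For each $j$ the set $\{Q:Q(j)>0\}$ is open and dense in $\cQ$, so the strictly positive $Q$ form a residual set.
Density now follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:exist} and Baire's theorem.

Irreducibility is an open condition, because a finite subset of the support already generates $S$. Let $x$ be a
non-degenerate solution for $Q$. The map $(Q',y)\mapsto y-Q'*|y|^d$ is continuously differentiable, and its
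$y$-derivative at $(Q,x)$ is $L_{Q,x}$. The implicit function theorem gives a zero $y$ close to $x$ for every $Q'$
close to $Q$. If $Q'\geq0$, then $y\geq0$. So $y$ is a solution, and it is non-degenerate when $Q'$ is close enough to $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Intersect the residual sets of Theorems~\ref{thm:main} and~\ref{thm:mass} with the set of strictly positive $Q$.
Solutions exist by Lemma~\ref{lem:exist}. They are isolated in $\ell^q$ by the inverse function theorem, and
$\ell^q$ is separable, so there are only countably many. This proves the first statement. The second is
Theorem~\ref{thm:mass}, together with the invariance of the mass under translations and reflection. The third
follows from the second and Lemma~\ref{lem:exist}.
\end{proof}

\end{document}
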